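\documentclass{article}

\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\prfe}{\hspace*{\fill}$\Box$\par\smallskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the Bondi mass loss formula\\
for an isolated collisionless plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Calogero's Bondi mass loss formula for the retarded
relativistic Vlasov-Maxwell system, and of the existence and null structure of
the radiation field. Both follow from one elementary lemma on retarded
potentials. Outside the matter, the energy density on a future light cone is a
sum of squares of quantities which this lemma shows to be $O(|x|^{-2})$, so no
comparison with the energy on other hypersurfaces is required. The two decay
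hypotheses of the original theorem are not needed, and $C^1$ solutions may
replace $C^2$ solutions.
\end{abstract}

\section{Introduction and main results}

A collisionless plasma made of $N$ species of particles, with masses
$m_\alpha>0$ and charges $q_\alpha$, is described by phase space densities
$f_\alpha(t,x,p)\geq 0$, where $t\in\R$ and $x,p\in\R^3$. We take the speed of
light to be one and write $p^0_\alpha=\sqrt{m_\alpha^2+|p|^2}$ and
$\widehat{p}_\alpha=p/p^0_\alpha$. The densities solve the Vlasov equations
\begin{equation}\label{vlasov}
\partial_tf_\alpha+\widehat{p}_\alpha\cdot\partial_xf_\alpha
+q_\alpha(E+\widehat{p}_\alpha\wedge B)\cdot\partial_pf_\alpha=0,
\qquad \alpha=1,\dots,N,
\end{equation}
and produce the charge and the current
\[
\rho=\sum_\alpha q_\alpha\int_{\R^3}f_\alpha\,dp,\qquad
j=\sum_\alpha q_\alpha\int_{\R^3}\widehat{p}_\alpha f_\alpha\,dp.
\]
To model a plasma which receives no radiation from outside, Calogero \cite{C1}
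required the field $F=(E,B)$ to be the retarded one:
\begin{equation}\label{field}
E=-(\partial_x\rho+\partial_tj)_\ret,\qquad B=(\partial_x\wedge j)_\ret,
\end{equation}
where
\begin{equation}\label{ret}
g_\ret(t,x)=\int_{\R^3}g(t-|x-y|,y)\,\frac{dy}{|x-y|}.
\end{equation}
Equations (\ref{vlasov})--(\ref{field}) form the \textit{retarded} relativistic
Vlasov-Maxwell system. By a \textit{solution} we mean one which is defined for
all $t\in\R$, with $f_\alpha\in C^1$ and $F\in C^1$, and such that
$f_\alpha(0,x,p)=0$ when $|x|^2+|p|^2\geq R^2$, for some $R>0$. We assume that
the matter stays inside a timelike tube: for some $a\in[0,1)$,
\begin{equation}\label{support}
f_\alpha(t,x,p)=0\quad\textrm{for }|x|\geq R+a|t|,\qquad\alpha=1,\dots,N.
\end{equation}
This holds in particular if
\[
\mathcal{P}=\sup\{|p|:\ (x,p)\in\mathrm{supp}\,f_\alpha(t),\ t\in\R,\
1\leq\alpha\leq N\}
\]
is finite, as we check at the end of this introduction. For one species and
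small data, solutions with $\mathcal{P}<\infty$ were constructed in \cite{C1}.

The densities of energy and momentum are
\[
e=\frac{|E|^2+|B|^2}{8\pi}+\sum_\alpha\int_{\R^3}p^0_\alpha f_\alpha\,dp,\qquad
\mathfrak{p}=\frac{E\wedge B}{4\pi}+\sum_\alpha\int_{\R^3}p\,f_\alpha\,dp.
\]
Throughout, $r=|x|$, $k=x/r$, and $u=t-r$ is the retarded time. Following
\cite{C2}, the \textit{Bondi mass} of the plasma is the energy on the future
light cone labelled by $u$,
\[
\mathcal{M}^\vee(u)=\int_{\R^3}(e-\mathfrak{p}\cdot k)(u+|x|,x)\,dx.
\]
We prove the following two theorems.

\begin{Theorem}\label{radiation}
For every solution satisfying (\ref{support}), the limit
\[
F^\rad(u,k)=(E^\rad,B^\rad)(u,k)=\lim_{r\to+\infty}rF(u+r,rk)
\]
exists, uniformly for $k\in S^2$ and $u$ in compact sets. It is continuous and
satisfies
\begin{equation}\label{algebra}
\begin{gathered}
E^\rad\cdot k=B^\rad\cdot k=E^\rad\cdot B^\rad=0,\qquad |E^\rad|=|B^\rad|,\\
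(E^\rad\wedge B^\rad)\cdot k=|E^\rad|^2.
\end{gathered}
\end{equation}
Moreover, at the points $(u+r,rk)$ and with the same uniformity,
\begin{equation}\label{outgoing}
k\cdot E=O(r^{-2}),\qquad B-k\wedge E=O(r^{-2}).
\end{equation}
\end{Theorem}

\begin{Theorem}\label{loss}
For every solution satisfying (\ref{support}), and in particular whenever
$\mathcal{P}<\infty$, the function $\mathcal{M}^\vee$ is finite, non-negative
and of class $C^1$ on $\R$, and
\begin{equation}\label{lossformula}
\frac{d}{du}\,\mathcal{M}^\vee(u)=-\frac{1}{4\pi}\int_{S^2}|E^\rad(u,k)|^2\,dk.
\end{equation}
\end{Theorem}

These statements contain theorems 2 and 3 of \cite{C2}. There the densities are
taken to be $C^2$, and (\ref{lossformula}) is obtained under the hypothesis
$\mathcal{P}<\infty$ together with the global estimates
\begin{equation}\label{decay}
|F|\leq C(1+|t|+|x|)^{-1}(1+|t-|x||)^{-1},\qquad
\rho\leq C(1+|t|+|x|)^{-3}.
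\end{equation}
We use neither estimate. Since $C^1$ densities suffice, the solutions of
\cite{C1} are covered as they stand, without the gain of regularity which
\cite{C2} draws from \cite{KS}.

We now compare the argument with earlier work. The main difficulty in
theorem~\ref{loss} is to show that $\mathcal{M}^\vee$ is finite, since on a
future cone the field in general decays only like $r^{-1}$. In \cite{C2} this is
done by introducing a second mass on the past cones, proving that it is finite
and conserved, deriving an identity between the two masses, and bounding the
resulting flux by means of (\ref{decay}). The same identity is studied in
\cite{C3}. A more economical comparison appears in \cite{C4}, where the energy on
forward hyperboloids is bounded by the energy on a slice $t=\mathrm{const}$.
That method can be adapted to cones, but it needs the total energy to be finite.
Our proof omits the comparison step altogether. The $r^{-1}$ part of the field
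drops out of $e-\mathfrak{p}\cdot k$ pointwise, by (\ref{outgoing}), and what
remains is $O(r^{-4})$. Thus the computation which identifies the radiation field
also proves that the Bondi mass is finite.

The ingredients are classical. The relations (\ref{outgoing}) are a radiation
condition of Silver-M\"uller type and belong to the peeling behaviour of retarded
fields found by Goldberg and Kerr \cite{GK}. Replacing $\partial_x$ by
$-k\,\partial_t$ on the potentials, as we do in section 2, is the usual wave zone
calculation \cite[\S 66]{LL}. For $C^2$ solutions of the present system, Bauer,
Kunze, Rein and Rendall \cite[section 2.1]{BKRR} obtain an expansion of the field
which implies (\ref{outgoing}), and use it to compute the flux through large
spheres. Writing the energy density on a cone as a sum of squares is also
standard, see \cite{CK}, \cite{C3} and \cite[section 2]{LS}, and the passage from
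the local energy law to (\ref{lossformula}) is the one in \cite{C2}. Our
contribution is to combine these facts so that the global part of the original
proof, and the hypotheses it required, disappear. The proofs below use no result
from these references.

We close the introduction with some routine consequences of (\ref{vlasov}). Each
$f_\alpha$ is constant along the characteristics $\dot X=\widehat{P}_\alpha$,
$\dot P=q_\alpha(E+\widehat{P}_\alpha\wedge B)$. Along those on which
$f_\alpha\neq0$ we have $|X(0)|,|P(0)|<R$, hence $|X(t)|<R+|t|$. As $F$ is
locally bounded, the momentum support is bounded on bounded time intervals.
Therefore $\rho,j,e,\mathfrak{p}$ are $C^1$, and we may integrate by parts in
$p$. The Lorentz force is divergence free in $p$, so integrating (\ref{vlasov})
gives
\begin{equation}\label{continuity}
\partial_t\rho+\partial_x\cdot j=0.
\end{equation}
Finally, if $\mathcal{P}<\infty$, then
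$|\dot X|\leq a:=\max_\alpha\mathcal{P}/\sqrt{m_\alpha^2+\mathcal{P}^2}<1$ along
the same characteristics, which proves (\ref{support}).

\section{Asymptotic form of the retarded field}

This section contains the proof of theorem~\ref{radiation}. Fix $U>0$ and set
$L=(R+aU)/(1-a)$. If $|t-|x||<U$, then $|t-|x-y||\leq U+|y|$, and so
\begin{equation}\label{local}
|y|\geq L\quad\Longrightarrow\quad |y|\geq R+a\,|t-|x-y||.
\end{equation}
Let $g\in C^1(\R\times\R^3)$ vanish for $|x|\geq R+a|t|$. By (\ref{local}), the
integral (\ref{ret}) extends only over $|y|\leq L$, and it involves only the
values of $g$ on the compact set $Q=\{(s,y):|s|\leq U+L,\ |y|\leq L\}$. Since $U$
is arbitrary, the substitution $y=x+z$ shows that $g_\ret\in C^1(\R\times\R^3)$
and that $g\mapsto g_\ret$ commutes with $\partial_t$ and $\partial_x$. In terms
of the potentials $\phi=\rho_\ret$ and $A=j_\ret$, equations (\ref{field}) and
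(\ref{continuity}) therefore give
\begin{equation}\label{potentials}
E=-\partial_x\phi-\partial_tA,\qquad B=\partial_x\wedge A,\qquad
\partial_t\phi+\partial_x\cdot A=0.
\end{equation}

\begin{Lemma}\label{far}
Let $g$ be as above. At the points $(t,x)=(u+r,rk)$, as $r\to+\infty$,
\[
\partial_xg_\ret=-k\,\partial_tg_\ret+O(r^{-2}),\qquad
r\,\partial_tg_\ret\to\int_{|y|\leq L}(\partial_tg)(u+k\cdot y,y)\,dy,
\]
uniformly for $|u|<U$ and $k\in S^2$.
\end{Lemma}

\noindent\textit{Proof: }Let $r>2L$ and $|y|\leq L$, and put $d=|x-y|$ and
$n=(x-y)/d$. Then $|r-d|\leq L$ and $d\geq r/2$. The identity
$r(k-n)=y-(r-d)n$ gives $|k-n|\leq 2L/r$. Differentiating (\ref{ret}) under the
integral sign, we find
\[
(\partial_x+k\,\partial_t)g_\ret
=\int_{|y|\leq L}\Big(\frac{k-n}{d}\,\partial_tg-\frac{n}{d^2}\,g\Big)(t-d,y)\,dy.
\]
This is $O(r^{-2})$, because $g$ and $\partial_tg$ are bounded on $Q$. Next,
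\[
r\,\partial_tg_\ret=\int_{|y|\leq L}\frac{r}{d}\,(\partial_tg)(u+r-d,y)\,dy.
\]
Here $r/d\to1$ and $r-d=(2r\,k\cdot y-|y|^2)/(r+d)\to k\cdot y$, uniformly in $k$
and $y$. The second claim follows, since $\partial_tg$ is uniformly continuous
on $Q$. \prfe

We apply lemma~\ref{far} to $\rho$ and to the components of $j$. The last
equation in (\ref{potentials}) becomes
$\partial_t\phi=k\cdot\partial_tA+O(r^{-2})$, and the first two then become
\begin{equation}\label{wavezone}
E=(k\cdot\partial_tA)\,k-\partial_tA+O(r^{-2}),\qquad
B=-k\wedge\partial_tA+O(r^{-2}).
\end{equation}
This gives (\ref{outgoing}). By the second part of the lemma, $r\,\partial_tA$
converges uniformly. Hence so does $rF$, and its limit $F^\rad$ is continuous.
Multiplying (\ref{outgoing}) by $r$ and passing to the limit, we obtain
\[
k\cdot E^\rad=0,\qquad B^\rad=k\wedge E^\rad.
\]
Since $|k|=1$, these two relations imply (\ref{algebra}). As $U$ was arbitrary,
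theorem~\ref{radiation} is proved. \prfe

\section{Finiteness and decrease of the Bondi mass}

We turn to theorem~\ref{loss}, keeping $U$ and $L$ as in section 2 and taking
$|u|<U$. By (\ref{local}) with $y=x$, the densities $f_\alpha$ vanish on the cone
$t=u+|x|$ for $|x|\geq L$.

We first show that $\mathcal{M}^\vee(u)$ is finite. Using
$B\cdot(k\wedge E)=(E\wedge B)\cdot k$ and $|k\wedge E|^2+(k\cdot E)^2=|E|^2$, we
have
\begin{equation}\label{squares}
e-\mathfrak{p}\cdot k=\frac{|B-k\wedge E|^2+(k\cdot E)^2}{8\pi}
+\sum_\alpha\int_{\R^3}(p^0_\alpha-p\cdot k)f_\alpha\,dp.
\end{equation}
This expression is non-negative and locally bounded. On the cone, its last term
vanishes for $r\geq L$ and its first term is $O(r^{-4})$ by (\ref{outgoing}). It
is therefore integrable over $\R^3$, so that $0\leq\mathcal{M}^\vee(u)<\infty$.

To compute the derivative we need the local energy law
\begin{equation}\label{energy}
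\partial_te+\partial_x\cdot\mathfrak{p}=0,
\end{equation}
whose derivation we recall. Since (\ref{ret}) is the convolution with $4\pi$
times the retarded fundamental solution of the wave operator,
$(\partial_t^2-\Delta)A=4\pi j$ in the sense of distributions. Together with
(\ref{potentials}) this yields the Maxwell equations
$\partial_tE=\partial_x\wedge B-4\pi j$ and $\partial_tB=-\partial_x\wedge E$,
which hold pointwise because $F\in C^1$. Hence the field terms in $e$ and
$\mathfrak{p}$ contribute $-j\cdot E$ to the left hand side of (\ref{energy}).
The particle terms contribute $j\cdot E$, as one sees by multiplying
(\ref{vlasov}) by $p^0_\alpha$, integrating by parts in $p$ and using
$\partial_pp^0_\alpha=\widehat{p}_\alpha$.

By the chain rule and (\ref{energy}), for $x\neq0$,
\[
\partial_u\big[(e-\mathfrak{p}\cdot k)(u+|x|,x)\big]
=-\partial_x\cdot\big[\mathfrak{p}(u+|x|,x)\big].
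\]
We integrate this over $u\in[u_1,u_2]\subset(-U,U)$ and over the ball
$|x|\leq r$, with $r\geq L$. The divergence theorem applies, since
$x\mapsto\mathfrak{p}(u+|x|,x)$ is locally Lipschitz. There is no matter on the
boundary sphere, and so
\begin{multline}\label{balance}
\bigg[\int_{|x|\leq r}(e-\mathfrak{p}\cdot k)(u+|x|,x)\,dx\bigg]_{u=u_1}^{u=u_2}\\
=-\frac{1}{4\pi}\int_{u_1}^{u_2}\!\int_{S^2}r^2\,(E\wedge B)(u+r,rk)\cdot k\,dk\,du.
\end{multline}
Now let $r\to+\infty$. On the left we use the integrability of (\ref{squares}).
On the right the integrand converges uniformly to
$(E^\rad\wedge B^\rad)\cdot k=|E^\rad|^2$, by theorem~\ref{radiation}. Thus
\[
\mathcal{M}^\vee(u_2)-\mathcal{M}^\vee(u_1)
=-\frac{1}{4\pi}\int_{u_1}^{u_2}\!\int_{S^2}|E^\rad(u,k)|^2\,dk\,du.
\]
Since $E^\rad$ is continuous and $U$ is arbitrary, $\mathcal{M}^\vee\in C^1(\R)$
and (\ref{lossformula}) holds. Theorem~\ref{loss} is proved. \prfe

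\end{document}
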